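\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\res}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}^\star}
\newcommand{\La}{\Lambda}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Tamagawa numbers via eigenfunctions]{Tamagawa numbers of certain
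algebraic tori via eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a Galois extension of number fields, let $K^+$ be the field fixed
by a central subgroup of prime order $p$, and let $\T$ be the torus of elements
of $K^\times$ whose norm to $K^+$ lies in $k^\times$. R\"ud proved that the
numerator of Ono's formula for the Tamagawa number of $\T$ is $1$ or $p$
according as the $p$-Sylow subgroups of $\Gal(K/k)$ are cyclic or not. We prove
this in about a page from the definition of the character lattice, with no
auxiliary torus, corestriction or transfer map. The same computation gives the
denominator, where it corrects one case of R\"ud's preprint, and the numerator
for non-Galois CM-fields.
\end{abstract}
\maketitle

\section{Introduction}

Ono \cite{Ono} expressed the Tamagawa number $\tau(\T)$ of a torus over a number
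field $k$ as the order of $H^1(k,\X(\T))$ divided by the order of a
Tate--Shafarevich group. For the maximal tori of $\mathrm{GSp}_{2n}$ attached to
CM-fields, $\tau(\T)$ appears in formulas counting polarized abelian varieties
\cite{AAGG,GSY}, so one wants both terms explicitly.

Li and R\"ud \cite[Appendix A]{AAGG} treated several cases of CM-fields, using
among other tools Kottwitz's description \cite{Kottwitz} of the numerator by
fixed points of the dual torus. R\"ud \cite{Rud} then determined the numerator
for a wider class of tori. He gives two arguments, an explicit construction of a
cocycle (\S4.2 there) and a shorter cohomological one (\S5). The shorter one
computes the cohomology of an induced module by Shapiro's lemma, recognizes a map
in a long exact sequence as a corestriction, and identifies that corestriction
with the dual of a transfer map. Both arguments rely on a separate study of the
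transfer (\S4.1). Liang, Oki, Yang and Yu \cite[Theorem 1.1]{LOYY} express the
numerator through transfer maps in much greater generality, and the denominator
too under further hypotheses.

The proof in this article needs none of those steps. We represent cohomology
classes by $\QZ$-valued functions $f$ on the Galois group, subject to one
condition on $gf-f$ for each element $g$. The condition for $g$ can be tested on
any function in the class of $f$. We pick one for which $gf-f$ is
\emph{constant}, and read off the answer.

\subsection{The main results}

For a tower of number fields $K/K^+/k$ put
\[
\T=\Ker\Bigl(\gm\times\res_{K/k}\gm\longrightarrow\res_{K^+/k}\gm,\quad
(x,y)\longmapsto x^{-1}N_{K/K^+}(y)\Bigr),
\]
and let $\La=\X(\T)$. For a finite group $S$ we write $S_p$ for a $p$-Sylow
subgroup and $S^\vee$ for $\Hom(S,\QZ)$. Our main goal is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Rud}}]\label{thm:main}
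Let $K/k$ be Galois with group $G$, and let $N=\Gal(K/K^+)$ be central of prime
order $p$. Then $H^1(k,\La)=0$ if $G_p$ is cyclic, and
$H^1(k,\La)\cong\ZZ/p\ZZ$ otherwise.
\end{theorem}

The whole proof is contained in \S\ref{sec:lattice} and \S\ref{sec:h1}. From
group cohomology it uses only the long exact sequence and the vanishing of $H^1$
of a finite group with coefficients in a $\QQ$-vector space.

We then turn to the denominator. Let $\mathscr C$ be the family of cyclic
subgroups of $G$ and $\mathscr D$ the family of all decomposition groups. Call a
subgroup $S\le G$ \emph{exceptional} if $N\subset S$ and $S_p$ is cyclic. For a
family $\mathscr S$ of subgroups, set
\begin{align*}
\Sh^2_{\mathscr S}(\La)&=\Ker\Bigl(H^2(G,\La)\to
  \prod_{S\in\mathscr S}H^2(S,\La)\Bigr),\\
\Psi_{\mathscr S}&=\{\psi\in G^\vee[p]:\ \psi|_S=0
  \text{ for all non-exceptional }S\in\mathscr S\}.
\end{align*}

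\begin{theorem}\label{thm:denom}
Keep the hypotheses of Theorem \ref{thm:main}, and let
$\mathscr S\supset\mathscr C$.
\begin{itemize}
\item If $G_p$ is cyclic, then $\Sh^2_{\mathscr S}(\La)=0$ and $\tau(\T)=1$.
\item Otherwise $\Sh^2_{\mathscr S}(\La)\cong\Psi_{\mathscr S}$ and
$\tau(\T)=p/|\Psi_{\mathscr D}|$.
\end{itemize}
\end{theorem}

This is an explicit form, for our tori, of the descriptions in \cite[\S6]{Rud}
and \cite[Theorem 1.1(4)]{LOYY}. It yields the first two items of
\cite[Theorem 1.2]{Rud} and the vanishing half of the third (Propositions
\ref{prop:abelian} and \ref{prop:general}). The non-vanishing half of the third
item is false as stated: Example \ref{ex:split} is a counterexample, and
Proposition \ref{prop:general} supplies the missing condition. All references to
\cite{Rud} are to the preprint of September 2020.

Finally, in \S\ref{sec:cm} we drop the Galois hypothesis for CM-fields.

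\begin{theorem}[{\cite[Theorem 1.3]{Rud}}]\label{thm:cm}
Let $k=\QQ$, and let $K$ be a CM-field with maximal totally real subfield $K^+$
and Galois closure $K^\sharp$. Put $G=\Gal(K^\sharp/\QQ)$ and
$N_2=\Gal(K^\sharp/K)$. Then $H^1(\QQ,\La)=0$ if
$|\langle g\rangle\backslash G/N_2|$ is odd for some $g\in G$, and
$H^1(\QQ,\La)\cong\ZZ/2\ZZ$ otherwise.
\end{theorem}

Some of the ideas used here come from earlier work. Computing in $\La\otimes\QZ$
is the torsion form of the dual torus method of Kottwitz, which Li and R\"ud
applied to CM-fields. The quantity $\sigma(\chi,g)$ of \S\ref{sec:h1} is in fact
$\chi$ evaluated on the transfer of $g$, although we never need to know this. In
those terms Proposition \ref{prop:h1} is a case of \cite[Theorem 1.1(2)]{LOYY},
and formula \eqref{eq:power} is Schur's classical formula for the transfer to a
central subgroup (see \cite[Chapter 5]{Isaacs}). Working with characters instead
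of group elements is in the spirit of \cite{Yoshida}. What we contribute is the
direct route from the lattice to the answer, which quotes none of these results.

\section{Preliminaries}

\subsection{The tori and Ono's formula}

Let $K^\sharp$ be the Galois closure of $K/k$, with group $G$, and let $X$ be the
set of $k$-embeddings of $K$ into $K^\sharp$. The following holds in all three
theorems:
\begin{quote}
$G$ acts transitively on $X$, a central subgroup $N\le G$ acts freely, and the
$N$-orbits are the $n=[K^+:k]$ fibres of restriction to $K^+$.
\end{quote}
In the Galois case $X=G$ and $n=[G:N]$. For a CM-field $X=G/N_2$, and $N$ is
generated by complex conjugation.

Since $K^\sharp$ splits $\T$ and $\La$ is torsion-free, we have
$H^1(k,\La)=H^1(G,\La)$, which is also the Tate group $\hat H^1(G,\La)$. Ono's
formula \cite{Ono}, together with the duality between $\Sh^1(\T)$ and
$\Sh^2_{\mathscr D}(\La)$ \cite[Theorem 6.10]{PR}, states that
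\begin{equation}\label{eq:ono}
\tau(\T)=|H^1(G,\La)|\,\big/\,|\Sh^2_{\mathscr D}(\La)|.
\end{equation}
By Chebotarev's theorem $\mathscr D\supset\mathscr C$, so
$\Sh^2_{\mathscr D}(\La)\subset\Sh^2_{\mathscr C}(\La)$. These facts are needed
only in \S\ref{sec:denom}.

\subsection{The character lattice}\label{sec:lattice}

By the definition of $\T$, the lattice $\La$ is the quotient of
$\ZZ\oplus\ZZ[X]$ by the elements $(-1,\sum_{x\in O}x)$, one for each $N$-orbit
$O$. Eliminating the first coordinate gives $\La=\ZZ[X]/L$, where $L$ is spanned
by the differences of two orbit sums.

Let $F=\ZZ[X]\otimes\QZ$ be the group of functions $X\to\QZ$, with the action
$(gf)(x)=f(g^{-1}x)$. On the $N$-invariant functions we have the $G$-invariant
map
\[
\Sigma:F^N\to\QZ,\qquad \Sigma(f)=\sum_{x\in N\backslash X}f(x).
\]
Its kernel $F_0$ is the image of $L\otimes\QZ$. So there is an exact sequence
\begin{equation}\label{eq:ses}
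0\to\La\to\La\otimes\QQ\to F/F_0\to0.
\end{equation}

\begin{lemma}\label{lem:functions}
We have $H^1(G,\La)\cong\{f\in F: gf-f\in F_0\text{ for all }g\in G\}\big/F^N$.
\end{lemma}

\begin{proof}
As $H^1(G,\La\otimes\QQ)=0$, the sequence \eqref{eq:ses} identifies $H^1(G,\La)$
with $(F/F_0)^G$ modulo the image of $(\La\otimes\QQ)^G$. By averaging over $G$,
every element of $(\La\otimes\QQ)^G$ comes from a constant function on $X$. The
constants and $F_0$ together generate $F^N$, because $\Sigma(c)=nc$ for a
constant $c$ and $\QZ$ is divisible.
\end{proof}

\section{Eigenfunctions and the numerator}\label{sec:h1}

\subsection{Definition and first properties}

Let $A\le G$ and $\chi\in A^\vee$. Call $f\in F$ a \emph{$\chi$-eigenfunction} if
\[
af=f+\chi(a)\qquad\text{for all }a\in A.
\]
One exists whenever $A$ acts freely on $X$: choose orbit representatives $x_i$
and put $f(ax_i)=-\chi(a)$.

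\begin{lemma}\label{lem:eigen}
A function $f$ satisfies $gf-f\in F^N$ for all $g\in G$ if and only if it is a
$\chi$-eigenfunction for some $\chi\in N^\vee$.
\end{lemma}

\begin{proof}
For $\nu\in N$ we have $(\nu-1)(g-1)f=(g-1)(\nu-1)f$, since $N$ is central. The
condition therefore says that each $\nu f-f$ is $G$-invariant, that is, a
constant. These constants are additive in $\nu$.
\end{proof}

For $\chi\in N^\vee$ and $g\in G$ we can now define
\[
\sigma(\chi,g)=\Sigma(gf-f),\qquad\text{where $f$ is any $\chi$-eigenfunction.}
\]
The choice of $f$ does not matter, since two choices differ by an element of
$F^N$ and $\Sigma$ is $G$-invariant.

\begin{proposition}\label{prop:h1}
We have
$H^1(G,\La)\cong\{\chi\in N^\vee:\sigma(\chi,g)=0\text{ for all }g\in G\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:eigen}, the functions in Lemma \ref{lem:functions} are exactly
the eigenfunctions of the characters in this set. The map sending such a function
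to its character is additive and onto, and its kernel is $F^N$.
\end{proof}

\subsection{Application to Galois extensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\chi\in N^\vee$ and $g\in G$. The group $A=\langle g\rangle N$ is abelian,
so $\chi$ extends to some $\tilde\chi\in A^\vee$. As $A$ acts freely on $X=G$,
there is a $\tilde\chi$-eigenfunction $f$. It is in particular a
$\chi$-eigenfunction, and $gf-f$ is the constant $\tilde\chi(g)$. Since
$g^n\in N$, we get
\begin{equation}\label{eq:power}
\sigma(\chi,g)=n\,\tilde\chi(g)=\chi(g^n).
\end{equation}
Every nonzero character of $N$ is injective. By Proposition \ref{prop:h1},
$H^1(G,\La)$ is therefore $N^\vee\cong\ZZ/p\ZZ$ if $g^n=1$ for all $g$, and is
zero otherwise. Finally $n=|G|/p$, so $g^n\neq1$ exactly when $|G_p|$ divides the
order of $g$. Such a $g$ exists if and only if $G_p$ is cyclic.
\end{proof}

\begin{rem}
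The order of $N$ played no role up to \eqref{eq:power}. So for any central
subgroup $N$, of index $n$, the group $H^1(k,\La)$ is dual to
$N/\langle g^n:g\in G\rangle$.
\end{rem}

\section{The denominator}\label{sec:denom}

In this section $X=G$ and $|N|=p$.

\subsection{A general formula}

For $S\le G$, the sequence \eqref{eq:ses} gives
$H^2(S,\La)\cong H^1(S,F/F_0)$. Identifying $F^N/F_0$ with $\QZ$ through
$\Sigma$, we have an exact sequence
\[
0\to\QZ\to F/F_0\to F/F^N\to0.
\]
It induces maps $j_S:S^\vee\to H^2(S,\La)$ that commute with restriction. The
kernel of $j_S$ is the image of the connecting map. It consists of the characters
\begin{equation}\label{eq:kernel}
s\mapsto\Sigma(sf-f),\qquad
\text{where $f\in F$ and $sf-f\in F^N$ for all $s\in S$.}
\end{equation}

\begin{lemma}\label{lem:j}
The map $j_G$ is onto. The kernel of $j_S$ is $S^\vee[p]$ if $S$ is exceptional,
and is zero otherwise.
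\end{lemma}

\begin{proof}
The modules $F$ and $F^N$ are coinduced from the trivial group and from $N$
respectively. Hence
\[
H^1(G,F/F^N)\cong H^2(G,F^N)\cong H^2(N,\QZ)=0,
\]
the last equality because $N$ is cyclic and $\QZ$ is divisible. So $j_G$ is onto.

If $N\not\subset S$, then $S$ acts freely on $N\backslash G$, so $H^1(S,F^N)=0$.
Any $f$ as in \eqref{eq:kernel} is then congruent modulo $F^N$ to an
$S$-invariant function, and its character is zero.

If $N\subset S$, put $m=|S|/p$. Each coset $Sx$ is a copy of the $S$-set $S$.
Apply Lemma \ref{lem:eigen} and \eqref{eq:power} to $S$ on each coset, and add
the results. This shows that the characters \eqref{eq:kernel} are the maps
$s\mapsto\chi(s^m)$ with $\chi\in N^\vee$. As in the proof of Theorem
\ref{thm:main}, they all vanish if $S_p$ is not cyclic. If $S_p$ is cyclic, they
form a nonzero subgroup of $S^\vee[p]$. This subgroup is all of $S^\vee[p]$,
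which embeds in $S_p^\vee[p]\cong\ZZ/p\ZZ$ by restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denom}]
For $\psi\in G^\vee$, the class $j_G(\psi)$ lies in $\Sh^2_{\mathscr S}(\La)$ if
and only if $\psi|_S\in\Ker(j_S)$ for all $S\in\mathscr S$. The groups in
$\mathscr S$ cover $G$, so by Lemma \ref{lem:j} this means that
$\psi\in\Psi_{\mathscr S}$. Since $j_G$ is onto, we obtain
$\Sh^2_{\mathscr S}(\La)=j_G(\Psi_{\mathscr S})$. If $G_p$ is cyclic, then $j_G$
kills $G^\vee[p]\supset\Psi_{\mathscr S}$. Otherwise $j_G$ is injective. The
values of $\tau(\T)$ follow from \eqref{eq:ono} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Abelian groups}

The group $\Psi_{\mathscr C}$ depends only on the pair $(G,N)$. It equals
\[
\Psi(G,N)=\{\psi\in G^\vee[p]:\ N\subset\langle g\rangle
\text{ whenever }\psi(g)\ne0\}.
\]
For $G$ abelian, written additively, consider the condition
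\begin{equation}\tag{$*$}
\begin{gathered}
G_p=\langle e_1\rangle\oplus\dots\oplus\langle e_r\rangle
\ \text{ for some nonzero }e_1,\dots,e_r\text{ with}\\
N\subset\langle e_r\rangle\quad\text{and}\quad
\mathrm{ord}(e_i)<\mathrm{ord}(e_r)\ \text{ for all }i<r.
\end{gathered}
\end{equation}
It holds with $r=1$ when $G_p$ is cyclic.

\begin{proposition}\label{prop:abelian}
Let $G$ be abelian. Then $\Psi(G,N)$ has order $p$ if $(*)$ holds, and is zero
otherwise. Consequently $\Sh^2_{\mathscr C}(\La)\cong\ZZ/p\ZZ$ if $(*)$ holds
with $r>1$, and $\Sh^2_{\mathscr C}(\La)=0$ in all other cases.
\end{proposition}

\begin{proof}
Write $G_p=\bigoplus_{i=1}^r\langle e_i\rangle$. At most one summand contains
$N$, so every $\psi\in\Psi(G,N)$ vanishes on the generators of the others. Thus
$|\Psi(G,N)|\le p$. If $\psi\neq0$, number the summands so that $\psi(e_r)\ne0$.
Then $N\subset\langle e_r\rangle$. For $i<r$ we have $\psi(e_i+e_r)\neq0$, hence
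$N\subset\langle e_i+e_r\rangle$. Some integer therefore kills $e_i$ but not
$e_r$, which gives $(*)$.

Conversely, assume $(*)$ and let $p^a$ be the order of $e_r$. Let $\psi(g)$ be
the $e_r$-coordinate of the $p$-part $g_p$ of $g$, taken modulo $p$. If
$\psi(g)\ne0$, then $p^{a-1}g_p\in\langle g\rangle$ generates $N$. So $\psi$
defines a nonzero element of $\Psi(G,N)$. The last assertion follows from Theorem
\ref{thm:denom}.
\end{proof}

\subsection{Non-abelian groups}

\begin{proposition}\label{prop:general}
Assume that $G_p$ is not cyclic and that $N\not\subset[G,G]$, and view $N$ as a
subgroup of $G^{\mathrm{ab}}$. If $(G^{\mathrm{ab}},N)$ does not satisfy $(*)$,
then $\Sh^2_{\mathscr C}(\La)=0$. If it does, let $\psi$ generate
$\Psi(G^{\mathrm{ab}},N)$. Then $\Sh^2_{\mathscr C}(\La)\cong\ZZ/p\ZZ$ if every
$g\in G$ with $\psi(g)\ne0$ satisfies $N\subset\langle g\rangle$ in $G$, and
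$\Sh^2_{\mathscr C}(\La)=0$ otherwise.
\end{proposition}

\begin{proof}
An inclusion $N\subset\langle g\rangle$ in $G$ persists in $G^{\mathrm{ab}}$, so
$\Psi(G,N)\subset\Psi(G^{\mathrm{ab}},N)$. Now apply Proposition
\ref{prop:abelian} and Theorem \ref{thm:denom}.
\end{proof}

\begin{example}\label{ex:split}
Let $G=N\times H$, where $N=\langle\iota\rangle$ and $H$ contains an element $h$
of order $p$. Neither $H$ nor $\langle\iota h\rangle$ contains $N$. So any
$\psi\in\Psi(G,N)$ vanishes on $H$ and on $\iota h$, and is therefore zero. Hence
$\Sh^2_{\mathscr C}(\La)=0$ and $\tau(\T)=p$.

Now take $p=2$ and $H=A_4$. Then $G_2\cong(\ZZ/2\ZZ)^3$ is not cyclic,
$N\not\subset[G,G]$, and $G^{\mathrm{ab}}\cong\ZZ/6\ZZ$ is cyclic. For this group
the third item of \cite[Theorem 1.2]{Rud} predicts $\ZZ/2\ZZ$ instead of $0$.
\end{example}

\begin{example}
Let $G=Q_8$ with $N$ its center. Every nontrivial proper subgroup is exceptional.
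So $\Psi_{\mathscr D}=0$ and $\tau(\T)=2$ if $G$ is a decomposition group, while
$\Psi_{\mathscr D}\cong(\ZZ/2\ZZ)^2$ and $\tau(\T)=\frac12$ if it is not. This
agrees with \cite{Rud,LOYY}.
\end{example}

\section{Extension to non-Galois CM-fields}\label{sec:cm}

Here $X=G/N_2$, and $N$ is generated by the complex conjugation $\rho$.
Proposition \ref{prop:h1} still applies, so it remains to compute
$\sigma(\chi,g)$ for the nonzero character $\chi$ of $N$. We do so by comparing a
count of sign changes with the sign of a permutation, as in the lemmas of Gauss
and Zolotarev.

\begin{proof}[Proof of Theorem \ref{thm:cm}]
Choose a CM type $\Phi$, so that $X=\Phi\sqcup\rho\Phi$. The function $f$ equal
to $\frac12$ on $\Phi$ and to $0$ on $\rho\Phi$ is a $\chi$-eigenfunction. Let
$g\in G$ and $d=|\Phi\setminus g\Phi|$. Then $gf-f$ equals $\frac12$ on the $d$
pairs $\{x,\rho x\}$ with $x\in\Phi\setminus g\Phi$, and vanishes elsewhere. Thus
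$\sigma(\chi,g)=d/2$ in $\QZ$.

Let $w$ be the product of the $d$ transpositions of these pairs. The permutation
$wg$ of $X$ preserves $\Phi$ and commutes with $\rho$. It therefore has the same
cycle type on $\Phi$ as on $\rho\Phi$, and is even. So $g$ has sign $(-1)^d$ on
$X$. Since $|X|$ is even, this sign is also $(-1)^c$, where
$c=|\langle g\rangle\backslash G/N_2|$ is the number of cycles of $g$ on $X$.
Hence $\sigma(\chi,g)=0$ if and only if $c$ is even, and Proposition
\ref{prop:h1} concludes the proof.
\end{proof}

\begin{rem}
The proof shows that $H^1(\QQ,\La)\ne0$ exactly when $G$ acts on $X$ by even
permutations, that is, when the discriminant of $K$ is a square.
\end{rem}

\end{document}
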